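\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Two-sided pointwise estimates for singular quasi-linear\\ parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For parabolic equations of $p$-Laplace type with $\frac{2n}{n+1}<p<2$ and a time dependent measure, we bound solutions from above and from below by the same potential. For $1<p\le\frac{2n}{n+1}$ and a time independent measure, the Wolff potential gives two-sided bounds if the operator is autonomous and homogeneous. Without this assumption it does not even give local boundedness.
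\end{abstract}

\section{Introduction and main results}

Kilpel\"ainen and Mal\'y \cite{KM} showed that nonnegative solutions of $-\Delta_pu=\mu$ are controlled from both sides by the Wolff potential
\[
W^\mu_p(x,R)=\int_0^R\left(\frac{\mu(B_r(x))}{r^{n-p}}\right)^{\frac1{p-1}}\frac{dr}r .
\]
Parabolic upper bounds are due to Duzaar and Mingione \cite{DM} for $p=2$, and to Liskevich, Skrypnik and Sobol \cite{LSS1,LSS2} for $p>2$. Liskevich and Skrypnik \cite{LS} treated $\frac{2n}{n+1}<p<2$ with a measure independent of time. Their upper bound contains an additional term $R^2$. They asked whether this term is needed, and conjectured that their results extend to $\frac{2n}{n+2}<p<2$, possibly with extra global information on the solution. Here we answer both questions, admit time dependent measures, and prove matching lower bounds.

Let $\Omega\subset\R^n$ be a domain, $1<p<2$, and let $\mu$ be a signed Radon measure on $\Omega_T=\Omega\times(0,T)$. We consider
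\begin{equation}\label{eq}
u_t-\dv\A(x,t,u,\n u)=\mu\quad\text{in }\Omega_T,
\end{equation}
where $\A$ is a Carath\'eodory function such that, with constants $c_1,c_2>0$,
\begin{equation}\label{str}
\A(x,t,u,\xi)\cdot\xi\ge c_1|\xi|^p,\qquad |\A(x,t,u,\xi)|\le c_2|\xi|^{p-1}.
\end{equation}
A weak solution is a function $u\in C((0,T);L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$ satisfying \eqref{eq} in the sense of distributions. We put
\[
u_*(x_0,t_0)=\lim_{\eps\to0}\ \operatorname*{ess\,inf}_{B_\eps(x_0)\times(t_0-\eps,t_0)}u .
\]

Fix a cylinder $Q=B_R(x_0)\times(t_0-\theta,t_0)\Subset\Omega_T$ and set
\[
\beta=p+n(p-2),\qquad \omega=(\theta/R^p)^{\frac1{2-p}},\qquad \tau_j=4^{-j}\theta,\qquad I_j=(t_0-\tau_j,\,t_0-\tau_{j+1}).
\]
Suppose that $\beta>0$, that is, $p>\frac{2n}{n+1}$. For a nonnegative measure (or function) $\nu$ on $B_R(x_0)$ and a nonnegative measure $\mu$ on $Q$ define
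\begin{equation}\label{D}
D(\nu,\tau)=\sup_{0<r\le R}\min\left\{\Big(\frac\tau{r^p}\Big)^{\frac1{2-p}},\ \Big(\frac{\nu(B_r(x_0))^p}{\tau^n}\Big)^{\frac1\beta}\right\},\qquad
P^\mu=\sum_{j=0}^\infty D\big(\mu(\cdot\times I_j),\tau_j\big).
\end{equation}
The minimum in \eqref{D} is comparable to the Barenblatt solution of mass $\nu(B_r(x_0))$ at distance $r$ and time $\tau$. The letter $\g$ denotes positive constants, not always the same, determined by the data $n,p,c_1,c_2$.

\begin{theorem}\label{T1}
Let $\frac{2n}{n+1}<p<2$ and let $u$ be a weak solution to \eqref{eq}. Then
\begin{enumerate}
\item[(i)] $u_*(x_0,t_0)\le\g\big\{\omega+D\big(u_+(\cdot,t_0-\theta),\theta\big)+P^{\mu_+}\big\}$;
\item[(ii)] $D\big(u(\cdot,t_0-\theta),\theta\big)+P^{\mu}\le\g\big\{\omega+u_*(x_0,t_0)\big\}$, provided $u\ge0$ and $\mu\ge0$ in $Q$.
\end{enumerate}
For $(x_0,t_0)$ outside a null set independent of $R$ and $\theta$, one may replace $u_*$ by $u$.
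\end{theorem}

The closest earlier work is the recent paper of Avelin and Parviainen \cite{AP} on the Wiener criterion for $u_t=\Delta_pu$. It estimates bounded capacitary potentials by series of intrinsic capacities. The scheme of our Section~3 appears there: the time scales are fixed, the radii are determined by the increments, and the lower bound is accumulated along selected nested cylinders. Theorem~\ref{T1} carries this scheme over to general measures and unbounded solutions, includes the initial term, and needs no monotonicity of $\A$. For the model Cauchy problem with $\mu=0$, two-sided bounds are studied in \cite{BSS}.

For time independent measures we obtain the theorem of \cite{LS} without the term $R^2$, together with a converse.

\begin{corollary}\label{C1}
In Theorem~\ref{T1} let $\mu=\mu(dx)\,dt$ and $B_{2R}(x_0)\Subset\Omega$. Put $S=\sup_{0<t<t_0}R^{-n}\int_{B_R(x_0)}u_+\,dx$. If $S^{2-p}R^p<t_0$, then
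\begin{align*}
u_*(x_0,t_0)&\le\g\Big\{\Big(\frac1{R^{n+p}}\iint_{B_R(x_0)\times(0,t_0)}u_+\,dx\,dt\Big)^{\frac1{3-p}}+W^{\mu_+}_p(x_0,2R)\Big\},\\
u_*(x_0,t_0)&\le\g\big\{S+W_p^{\mu_+}(x_0,2R)\big\}.
\end{align*}
If $u\ge0$ and $\mu\ge0$, then, with no condition on $S$,
\[
u_*(x_0,t_0)\ge\g^{-1}\min\big\{W^\mu_p(x_0,R/\g),\ (t_0/R^p)^{\frac1{2-p}}\big\}.
\]
Again $u_*$ may be replaced by $u$ almost everywhere.
\end{corollary}

The condition on $S$ follows from the restrictions placed on $R_0$ in \cite[Section~3.1]{LS}. Below the exponent $\frac{2n}{n+1}$ the answer depends on whether the operator depends on time.

\begin{theorem}\label{T2}
Let $n\ge2$ and $1<p<2$. Let $\A=\A(x,\xi)$ be strictly monotone in $\xi$, with $\A(x,s\xi)=|s|^{p-2}s\A(x,\xi)$ for $s\ne0$, and let $\mu=\mu(dx)\,dt\ge0$. Let $m\ge1$ satisfy $\beta_m=mp+n(p-2)>0$, and let $u\in L^m_{\rm loc}(\Omega_T)$ be a weak solution. Put
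\[
M=\omega+\Big(\theta^{-1-\frac np}\iint_Qu_+^m\,dx\,dt\Big)^{\frac p{\beta_m}},\qquad \rho=(\theta M^{p-2})^{\frac1p}\le R .
\]
Then for almost all $(x,t)\in B_{R/2}(x_0)\times(t_0-\frac\theta2,t_0)$, with $\g$ depending also on $m$,
\begin{enumerate}
\item[(i)] $u(x,t)\le\g\{M+W^\mu_p(x,\rho/2)\}$;
\item[(ii)] $W^\mu_p(x,\rho/\g)\le\g\{M+u(x,t)\}$, provided $u\ge0$ in $Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge2$, $1<p\le\frac{2n}{n+1}$ and $0<\eps<\frac12$. There are a measurable function $a(x,t)$ with $|a-1|\le\eps$ and a finite measure $\mu\ge0$, compactly supported in $B_1$, with
\[
\lim_{R\to0}\ \sup_{x}W^\mu_p(x,R)=0,
\]
for which the following holds. The weak solution to
\begin{equation}\label{model}
u_t-\dv\big(a(x,t)|\n u|^{p-2}\n u\big)=\mu(dx)\,dt\quad\text{in }B_1\times(0,2)
\end{equation}
with zero initial and boundary values lies in $L^\infty(0,2;L^m(B_1))$ for all $m<\infty$, but is not locally bounded.
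\end{theorem}

\begin{remark}
1. The choice $m=2$ is allowed in Theorem~\ref{T2} exactly when $p>\frac{2n}{n+2}$. So for the $p$-Laplacian the conjecture of \cite{LS} holds, with the $L^2$ norm of $u$ in the estimate. For the class \eqref{str}, in which it was posed, it is false: by Theorem~\ref{T3} neither the boundedness criterion of \cite{LS} nor a locally uniform Wolff potential bound extends to any $p\le\frac{2n}{n+1}$. The condition $\beta_m>0$ is the one known for $\mu=0$ \cite[Chapter~V]{DiB}.

2. If $\Omega=\R^n$ and $u,\mu\ge0$, let $R\to\infty$ in Theorem~\ref{T1}. Then $\omega$ disappears, and $u_*(x_0,t_0)$ is comparable to $D(u(\cdot,t_0-\theta),\theta)+P^\mu$. Limits of weak solutions, for example with Dirac masses as data, are covered by Remark~\ref{lim}.

3. Time dependent measures are not treated here for $p\le\frac{2n}{n+1}$.
\end{remark}

Section~2 collects integral estimates. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~3, and Theorem~\ref{T2} in Section~4. The example of Theorem~\ref{T3} is constructed in Section~5.

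\section{Integral estimates of solutions}

Balls with no indicated centre are centred at the origin. By a \emph{solution in $B\times[t_1,t_2]$ with measure $\nu$} we mean a function in $C([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W^{1,p}(B))$ which solves some equation of the form \eqref{eq}, \eqref{str} with a finite measure $\nu$. If $\tau=\delta^{2-p}\rho^p$, then
\begin{equation}\label{scale}
v(x,t)=\delta^{-1}\big(u(x_0+\rho x,\,t_0+\tau t)-l\big)
\end{equation}
is a solution with the same $c_1,c_2$. Its measure is the image of $\mu$ divided by $\delta\rho^n$.

We use two known results.

\smallskip
\noindent{\bf(M)} \cite[Chapter~2]{Li}. Let $\A=\A(x,t,\xi)$ be monotone in $\xi$ and satisfy \eqref{str}. The problem in $B\times(t_1,t_2)$ with zero lateral values, initial value in $L^2(B)$ and right-hand side in $W^{-1,p'}(B)$ has a solution in $C([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W_0^{1,p}(B))$. For such $\A$, weak sub- and supersolutions obey the comparison principle.

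\smallskip
\noindent{\bf(P)} Expansion of positivity \cite[Chapter~4, Proposition~5.1]{DGV}. There is $L=L(n)\ge8$, and for each $\alpha>0$ there are $\sigma,\eta_0\in(0,1)$ depending on the data and $\alpha$, with the following property. Let $h\ge0$ be a solution in $B_L\times[t_1,t_2]$ with zero measure. If $M>0$, $t_1<s<s+\sigma M^{2-p}<t_2$ and $|\{h(\cdot,s)\ge M\}\cap B_4|\ge\alpha$, then $h(\cdot,s+\sigma M^{2-p})\ge\eta_0M$ a.e.\ in $B_1$.

\begin{lemma}\label{chain}
Let $z\in C([t_1,t_2];L^1(B))\cap L^p(t_1,t_2;W^{1,p}(B))$ satisfy $z_t-\dv F=\nu+h$ in $B\times(t_1,t_2)$, where $F\in L^{p'}$, $h\in L^1$ and $\nu$ is a Radon measure. Let $f'\ge0$ be bounded, Lipschitz and piecewise $C^1$, and let $0\le\zeta\in C^1$ vanish near $\partial B$. Put
\[
E=\int_Bf(z)\zeta\,dx\Big|_{t_1}^{t_2}+\iint\big\{f''(z)\zeta F\cdot\n z+f'(z)F\cdot\n\zeta-f(z)\zeta_t-f'(z)\zeta h\big\}\,dx\,dt .
\]
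Then $E\le(\sup f')\iint\zeta\,d\nu_+$. If $\nu\ge0$, then also $E\ge(\inf f')\iint\zeta\,d\nu$.
\end{lemma}

\begin{proof}
Mollify the equation in $(x,t)$, multiply by $f'(z_\eps)\zeta$ and integrate over a smaller time interval. This gives $E_\eps=\iint f'(z_\eps)\zeta\,\nu_\eps$. As $\eps\to0$ we have $F_\eps\cdot\n z_\eps\to F\cdot\n z$ in $L^1$, and $\n z=0$ a.e.\ on the level sets where $f''$ jumps. So $E_\eps$ converges by dominated convergence. Bound $f'(z_\eps)$ on the right by $\sup f'$ or $\inf f'$, pass to the limit, and let the time interval increase to $(t_1,t_2)$.
\end{proof}

The next lemma combines $L^1$ estimates of the type in \cite{DH} with the argument of \cite{BG}.

\begin{lemma}\label{L1}
Let $v$ be a solution in $B_\rho\times[t_1,t_2]$ with measure $\nu$, where $t_2-t_1\le1$ and $\frac14\le\rho'\le\rho-\frac14$, $\rho\le8$. Put $N=1+\int_{B_\rho}v_+(x,t_1)\,dx+\nu_+(B_\rho\times(t_1,t_2))$.
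\begin{enumerate}
\item[(i)] $\sup_t\int_{B_{\rho'}}v_+\,dx\le\g N$. If $\beta>0$, then $\int_{t_1}^{t_2}\!\int_{B_{\rho'}}v_+^q\,dx\,dt\le\g N^{1+p/n}$ for some $q=q(n,p)>1$.
\item[(ii)] If $v\ge0$ and $\nu\ge0$, then $\int_{B_{\rho'}}v(x,t_1)\,dx+\nu(B_{\rho'}\times(t_1,t_2))\le\g\big(1+\int_{B_\rho}v(x,t_2)\,dx\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,p-1)$ with $\varsigma=(1+\lambda)(p-1)<1$. If $\beta>0$, we also require $q=p-1-\lambda+\frac pn>1$. Let $k=p/(1-\varsigma)$, and let $\zeta(x)$ be a cut-off function in $B_\rho$ equal to $1$ on $B_{\rho'}$. Define $f_\pm$ by $f_\pm(0)=0$ and $f_\pm'(s)=1\mp(1+s_+)^{-\lambda}$. We use $f_+$ for (i) and $f_-$ for (ii). In both cases $0\le f(v)\le2v_+$ and $v_+\le\g(1+f(v))$. By Young's inequality,
\[
f'(v)|\A||\n\zeta^k|\le\tfrac{c_1}2|f''(v)||\n v|^p\zeta^k+\g(1+v_+)^\varsigma\zeta^{k-p},
\]
and $(1+v_+)^\varsigma\zeta^{k-p}=((1+v_+)\zeta^k)^\varsigma\le1+(1+v_+)\zeta^k$. Let $Y(t)=\int f(v)\zeta^kdx$. In the two cases Lemma~\ref{chain} gives
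\begin{align*}
Y(t)+\frac{c_1}2\int_{t_1}^t\!\!\int f_+''(v)|\n v|^p\zeta^k&\le\g N+\g\int_{t_1}^tY,\\
Y(t)+\int_t^{t_2}\!\!\int\zeta^kd\nu&\le Y(t_2)+\g\int_t^{t_2}(1+Y).
\end{align*}
Gronwall's lemma yields (ii) and the first part of (i).

It also shows that $H=(1+v_+)^{1/\kappa}\zeta^{k/p}$, where $\kappa=p/(p-1-\lambda)$, satisfies $\iint|\n H|^p+\sup_t\int H^\kappa\le\g N$. The second part of (i) follows from the embedding \cite[Chapter~I, Proposition~3.1]{DiB}
\[
\iint H^{p(1+\kappa/n)}\le\g\iint|\n H|^p\ \Big(\sup_t\int H^\kappa\Big)^{p/n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{up}
Let $\beta>0$. There is $\g_0\ge1$ depending only on the data, and for each $a>0$ there is $K\ge1$ depending on the data and $a$, with the following property. Let $v$ be a solution in $B_\rho\times[t_1,t_2]$, where $1\le\rho\le8$ and $\frac18\le t_2-t_1\le1$. If $\int_{B_\rho}v_+(x,t_1)\,dx\le a$ and $\nu_+(B_\rho\times(t_1,t_2))\le1$, then
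\[
\int_{B_{\rho/2}}(v(x,t)-K)_+\,dx\le\g_0\qquad\text{for }t_1+\tfrac18\le t\le t_2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}(i) there is $s\in(t_1,t_1+\frac18)$ with $\int_{B_{3\rho/4}}v_+^q(x,s)\,dx\le C(a)$. Choose $K$ with $K^{1-q}C(a)\le1$, so that $\int_{B_{3\rho/4}}(v(x,s)-K)_+dx\le1$. Now apply Lemma~\ref{L1}(i) to $v-K$ in $B_{3\rho/4}\times[s,t_2]$, where $N\le3$.
\end{proof}

The comparison argument below follows the proof of the weak Harnack inequality in \cite{GLL}. Freezing the coefficients removes the monotonicity assumed there.

\begin{lemma}\label{low}
Let $\beta>0$. There are $\Lambda\ge1$ and $\eta>0$, depending only on the data, with the following property. If $v\ge0$ is a solution in $B_L\times[-1,0]$ with measure $\nu\ge0$, and
\[
\int_{B_1}v(x,-1)\,dx+\nu\big(B_1\times(-1,-\tfrac14)\big)\ge\Lambda,
\]
then $v\ge\eta$ a.e.\ in $B_1\times(-\frac1{16},0)$.
\end{lemma}

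\begin{proof}
Where $\n v\ne0$ put $e=\n v/|\n v|$ and $b=|\n v|^{1-p}\A(x,t,v,\n v)$. Elsewhere let $e$ be a fixed unit vector and $b=c_1e$. The symmetric matrix $S=\frac{b\otimes b}{b\cdot e}+I-e\otimes e$ is bounded and uniformly positive definite, and $Se=b$. The field
\[
\tilde\A(x,t,\xi)=(b\cdot e)^{1-\frac p2}(S\xi\cdot\xi)^{\frac p2-1}S\xi
\]
is the gradient of a convex function of $\xi$, hence monotone. It satisfies \eqref{str} with constants depending only on the data, and $\tilde\A(x,t,\n v)=\A(x,t,v,\n v)$. So we may assume that $\A=\tilde\A$.

Let $a$ be a constant to be fixed, and take $\Lambda=\g(1+a)$. By Lemma~\ref{L1}(ii), $\int_{B_2}v(x,-\frac14)\,dx\ge a$. Let $h$ solve the homogeneous equation in $B_L\times(-\frac14,0)$ with zero lateral values and initial value $c\,v(\cdot,-\frac14)\mathbf 1_{B_2}$. Here $c\le1$ is chosen so that the initial mass equals $a$. By (M), $0\le h\le v$.

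Lemma~\ref{L1}(ii) gives $\int_{B_4}h(x,t)\,dx\ge a/\g-1$ for all $t$. Fix $a$ so that $a/\g-1=\g_0+|B_4|+1$. By Lemma~\ref{up} with $\rho=8$, we have $\int_{B_4}\min\{h(x,s),K\}\,dx\ge|B_4|+1$ for $-\frac18\le s\le0$. Hence $|\{h(\cdot,s)\ge1\}\cap B_4|\ge1/K$ for these $s$.

Apply (P) with $\alpha=1/K$ and a fixed $M\le1$ such that $\sigma M^{2-p}\le\frac1{16}$. Every $t\in(-\frac1{16},0)$ equals $s+\sigma M^{2-p}$ for some $s\in(-\frac18,0)$. So $v\ge h\ge\eta_0M$ a.e.\ in $B_1\times(-\frac1{16},0)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

Translate $(x_0,t_0)$ to the origin. Write $D_{-1}=D(u_+(\cdot,-\theta),\theta)$ and $D_j=D(\mu_+(\cdot\times I_j),\tau_j)$ for $j\ge0$. For $\delta>0$ let $\rho=\rho(\tau,\delta)=(\tau\delta^{p-2})^{1/p}$, so that $\delta\rho^n=\tau^{n/p}\delta^{\beta/p}$. The first entry of the minimum in \eqref{D} is at least $\delta$ exactly when $r\le\rho$. The second is at least $\delta$ exactly when $\nu(B_r)\ge\delta\rho^n$. Therefore, if $\rho<R$ and $\Lambda\ge1$,
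\begin{equation}\label{key}
D(\nu,\tau)<\delta\ \Rightarrow\ \nu(\overline B_\rho)<\delta\rho^n,\qquad
D(\nu,\tau)>\Lambda^{p/\beta}\delta\ \Rightarrow\ \nu(B_\rho)>\Lambda\delta\rho^n .
\end{equation}
The closed ball is obtained by using a slightly smaller $\delta$.

Since $u\in L^2_{\rm loc}$, the strong differentiation theorem \cite{JMZ} shows that almost every point is a Lebesgue point of $u$ with respect to all cylinders, whatever the ratio of height to radius. These are the points at which $u_*$ may be replaced by $u$. At such a point $u_*\le u$.

\subsection{Iteration sequences and the upper bound}

Let $K$ be the constant of Lemma~\ref{up} for $a=2^{n+1}\g_0$. Set
\[
\delta_0=2\omega+D_{-1}+D_0,\quad \delta_j=\tfrac12\delta_{j-1}+D_j,\quad \rho_j=\rho(\tau_j,\delta_j),\quad l_0=0,\quad l_{j+1}=l_j+K\delta_j .
\]
Then $\rho_0<R$. From $\delta_{j+1}\ge\delta_j/2$ and $\tau_{j+1}=\tau_j/4$ we get
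\begin{equation}\label{nest}
\rho_{j+1}\le\rho_j/2,\qquad \delta_j\rho_j^n\le2^{n+1}\delta_{j+1}\rho_{j+1}^n .
\end{equation}
By \eqref{key},
\begin{equation}\label{small}
\int_{B_{\rho_0}}u_+(x,-\theta)\,dx<\delta_0\rho_0^n,\qquad \mu_+(\overline B_{\rho_j}\times I_j)<\delta_j\rho_j^n .
\end{equation}
We claim that for all $j\ge0$
\begin{equation}\label{ind}
\int_{B_{\rho_j/2}}(u(x,t)-l_{j+1})_+\,dx\le\g_0\delta_j\rho_j^n\qquad\text{for }-\tau_j/2\le t\le-\tau_{j+1}.
\end{equation}
Indeed, $\int_{B_{\rho_j}}(u(x,-\tau_j)-l_j)_+dx\le a\delta_j\rho_j^n$. For $j=0$ this follows from \eqref{small}, and for $j\ge1$ from \eqref{nest} and the previous step. So Lemma~\ref{up} applies in $B_1\times[-1,-\frac14]$ to the function \eqref{scale} with parameters $\rho_j,\tau_j,\delta_j,l_j$, and gives \eqref{ind}.

We may assume that $P^{\mu_+}<\infty$. Then $l=\lim l_j\le2K(2\omega+D_{-1}+P^{\mu_+})$ and $\delta_j\to0$. By \eqref{ind}, the mean value of $(u-l)_+$ over $B_{\rho_j/2}\times(-\tau_j/2,-\tau_j/4)$ tends to zero. Hence $u_*(0,0)\le l$, and $u(0,0)\le l$ if the origin is a Lebesgue point. This proves (i).

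\subsection{The lower bound}

Let $\Lambda,\eta$ be as in Lemma~\ref{low}. Put $d_0=\frac12\Lambda^{-p/\beta}\max\{D_{-1},D_0\}$ and $d_j=\frac12\Lambda^{-p/\beta}D_j$ for $j\ge1$. Let $r_j=\rho(\tau_j,d_j)$, with $r_j=\infty$ if $d_j=0$. If $r_j<R$, then \eqref{key} gives
\begin{equation}\label{big}
\mu(B_{r_j}\times I_j)>\Lambda d_jr_j^n,\qquad\text{or else}\qquad j=0\ \text{ and }\ \int_{B_{r_0}}u(x,-\theta)\,dx>\Lambda d_0r_0^n .
\end{equation}

Consider the even and the odd indices separately. In one such class, let $j_1$ be the first index with $Lr_j\le R$. Let $j_{i+1}$ be the first index after $j_i$ with $Lr_j\le r_{j_i}$. This sequence may be finite or empty. We claim that
\begin{equation}\label{acc}
u\ge\eta(d_{j_1}+\dots+d_{j_i})\quad\text{a.e.\ in }B_{r_{j_i}}\times(-\tau_{j_i+2},0).
\end{equation}
Let $j=j_i$ and $l=\eta(d_{j_1}+\dots+d_{j_{i-1}})$. Then $u\ge l$ in $B_{Lr_j}\times(-\tau_j,0)$. For $i=1$ this holds because $u\ge0$, and for $i>1$ by the previous step, since $j_i\ge j_{i-1}+2$. Also $l=0$ if $j=0$. By \eqref{big}, Lemma~\ref{low} applies to the function \eqref{scale} with parameters $r_j,\tau_j,d_j,l$. This gives \eqref{acc}, and so $\eta\sum_id_{j_i}\le u_*(0,0)$.

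It remains to bound the terms which were skipped. Recall that $d_j=(\tau_j/r_j^p)^{1/(2-p)}$. An index skipped after $j_i$ and before the next selected one has $Lr_j>r_{j_i}$. Hence
\[
d_j\le L^{\frac p{2-p}}\,4^{-\frac{j-j_i}{2-p}}\,d_{j_i}.
\]
In the same way, an index skipped before any selection has $d_j\le L^{p/(2-p)}4^{-j/(2-p)}\omega$. Summing these geometric series in both classes, we get $\sum_jd_j\le\g(\omega+u_*(0,0))$. This is (ii). \qed

\begin{remark}\label{lim}
Let $u_k\ge0$ be weak solutions with measures $\mu_k\ge0$ and common $c_1,c_2$. Suppose that $u_k\to u$ in $L^1_{\rm loc}$ and $\mu_k\to\mu$ weakly. Then (i) and (ii) hold for $u_*$ at every point, for every $R$ and almost every $\theta$.

Indeed, for almost every $\theta$ the measure $\mu$ charges none of the hyperplanes $t=-\tau_j$, and $u_k(\cdot,-\theta)\to u(\cdot,-\theta)$ in $L^1(B_R)$ along a subsequence. Define all the sequences above from $u$ and $\mu$. The inequalities \eqref{small} and \eqref{big} are strict, so any finite number of them hold for $u_k,\mu_k$ when $k$ is large. Thus \eqref{acc}, and \eqref{ind} integrated in $t$, pass to the limit. Nothing else was used.
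\end{remark}

\subsection{Proof of Corollary~\ref{C1}}

Let $R_i=2^{-i}R$ and
\[
w_i=\big(R_i^{p-n}\mu_+(B_{R_i})\big)^{\frac1{p-1}},\qquad b_{ij}=(\tau_j/R_i^p)^{\frac1{2-p}},\qquad e=\frac{p(p-1)}\beta .
\]
We have $\mu_+(B_r\times I_j)=\frac34\tau_j\mu_+(B_r)$ and $(\tau_j^{p-n}\mu_+(B_{R_i})^p)^{1/\beta}=b_{ij}(w_i/b_{ij})^e$. So $D_j$ is comparable to
\[
\sup_i\ b_{ij}\min\{1,w_i/b_{ij}\}^e .
\]
If $n\ge2$, then $e>1$, and summing first in $j$ gives $P^{\mu_+}\le\g\sum_iw_i$. If $n=1$, then $e<1$ and $D_j\le b_{0j}^{1-e}w_0^e$, so $P^{\mu_+}\le\g(\omega+w_0)$. In both cases $P^{\mu_+}\le\g(\omega+W_p^{\mu_+}(x_0,2R))$.

If $\int_{B_R}u_+(x,t_0-\theta)\,dx\le\g\omega R^n$, then $D_{-1}\le\g\omega$, and Theorem~\ref{T1}(i) gives
\[
u_*(x_0,t_0)\le\g\big(\omega+W^{\mu_+}_p(x_0,2R)\big).
\]
Choosing $\theta$ so that $\omega\downarrow S$, we obtain the second estimate. For the first, let $J^{3-p}=R^{-n-p}\iint_{B_R\times(0,t_0)}u_+$. Since $J^{3-p}\le t_0R^{-p}S$, the hypothesis gives $J^{2-p}R^p<t_0$. Take $J'>J$ with $\theta'=J'^{\,2-p}R^p<t_0$. There is $\theta\in(\theta'/2,\theta')$ with $\int_{B_R}u_+(x,t_0-\theta)\,dx\le2J'R^n$, and for this $\theta$ the number $\omega$ is comparable to $J'$. Let $J'\downarrow J$.

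Now let $u,\mu\ge0$. For $w_i>0$ let $j(i)$ be the least $j$ with $b_{ij}\le w_i$. Then $\min\{w_i,b_{i0}\}\le\g b_{i,j(i)}\le\g D_{j(i)}$. For fixed $j$ the numbers $b_{ij}$ form a geometric progression in $i$. Hence, by Theorem~\ref{T1}(ii),
\[
\sum_i\min\{w_i,b_{i0}\}\le\g P^\mu\le\g\big(\omega+u_*(x_0,t_0)\big).
\]
For $k\ge1$ put $W=\min\{\sum_{i\ge k}w_i,(t_0/R^p)^{1/(2-p)}\}$. We may assume $W>0$, and we take $\theta=W^{2-p}R_k^p<t_0$. Then $b_{i0}\ge W$ for $i\ge k$, so the left-hand side above is at least $W$. Also $\omega=2^{-kp/(2-p)}W$, so this term is absorbed when $k$ is a large constant. Finally $W^\mu_p(x_0,R_k)\le\g\sum_{i\ge k}w_i$. \qed

\section{Proof of Theorem~\ref{T2}}

Integrating the equation in time gives $(t_2-t_1)\mu=u(t_2)-u(t_1)-\dv\int_{t_1}^{t_2}\A\,dt$. Let $p^*=\frac{np}{n-p}$. If $p\ge\frac{2n}{n+2}$, then $(p^*)'\le2$. Otherwise $(p^*)'<\frac{n(2-p)}p<m$. In both cases $\mu\in W^{-1,p'}_{\rm loc}(\Omega)$.

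Use \eqref{scale} with $l=0$, $\tau=\theta$ and $\delta=CM$, centred at any point of $B_{R/2}(x_0)$. For a large constant $C$ the corresponding radius is at most $\rho/8$. The rescaled solution, still called $u$, satisfies
\begin{equation}\label{norm}
\iint_{B_1\times(-1,0)}u_+^m\,dx\,dt\le C^{-\beta_m/p}.
\end{equation}
By a covering argument it suffices to show that, for large $C$, a.e.\ in $B_{1/8}\times(-\frac12,0)$,
\begin{equation}\label{goal}
u\le\g\big(1+W^\mu_p(x,4)\big),\qquad\text{and}\qquad W^\mu_p(x,\tfrac18)\le\g(1+u)\ \text{ if }u\ge0 .
\end{equation}

The \emph{potential} of a measure $\mu'$ with $0\le\mu'\le\mu$ is the $\A$-superharmonic function $w\in W_0^{1,p}(B_1)$ with $-\dv\A(x,\n w)=\mu'$; see \cite{HKM}. Testing with $\min\{w,k\}$ gives
\begin{equation}\label{trunc}
\int_{B_1}\min\{w,k\}^p\,dx\le\g k\,\mu'(B_1).
\end{equation}
By \cite[Theorem~1.6]{KM}, $\g^{-1}W_p^{\mu'}(x,r)\le w(x)\le\g(\inf_{B_r(x)}w+W_p^{\mu'}(x,2r))$ whenever $B_{3r}(x)\subset B_1$. Taking $r=\frac18$ and bounding the infimum by \eqref{trunc}, we get
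\begin{equation}\label{KM}
\g^{-1}W^{\mu'}_p(x,\tfrac18)\le w(x)\le\g\big(\mu'(B_1)^{\frac1{p-1}}+W^{\mu'}_p(x,\tfrac14)\big),\qquad|x|\le\tfrac12 .
\end{equation}

\subsection{Main lemma}

We run De Giorgi's iteration with levels that are functions of $w$.

\begin{lemma}\label{DG}
There is $\varkappa>0$, depending on the data and $m$, such that a.e.\ in $B_{1/2}\times(-\frac12,0)$:
\begin{enumerate}
\item[(a)] $u\le\g(1+w)$, if $\mu'=\mu$ and $\iint_{B_1\times(-1,0)}u_+^m\le\varkappa$;
\item[(b)] $w\le\g(1+u)$, if $u\ge0$ and $\int_{B_1}w^m\le\varkappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,\beta_m/n]$ with $(1+\sigma)(p-1)\le1$, and let $k_j=2-2^{-j}$. In the two cases define
\[
\begin{array}{llllll}
\text{(a)}&g(0)=1,&g'(s)=1+(1+s)^{-\sigma},&v=u,&y=g(w),&z_j=v-k_jy;\\[2pt]
\text{(b)}&g(0)=0,&g'(s)=1-\frac12(1+s)^{-\sigma},&v=g(w),&y=1+u,&z_j=v/k_j-y .
\end{array}
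\]
Thus $\n z_j=\pm(\n u-\n w_j)$, where $w_j=k_j^{\pm1}g(w)$, with the upper sign in case (a). Put $F_j=\pm(\A(x,\n u)-\A(x,\n w_j))$.

By homogeneity, $\A(x,\n w_j)=\psi(w)\A(x,\n w)$ with $\psi=(k_j^{\pm1}g')^{p-1}$. In case (a), $\psi\ge1$ and $\psi$ decreases. In case (b), $\psi\le1$ and $\psi$ increases. In both cases $|\psi'(s)|\ge\g^{-1}(1+s)^{-1-\sigma}$. Testing the equation for $w$ with $\psi(w)\varphi$, $\varphi\ge0$, we obtain
\begin{equation}\label{zeq}
\partial_tz_j-\dv F_j\le-\g^{-1}(1+w)^{-1-\sigma}|\n w|^p .
\end{equation}
Let $G=|\n u|^p+|\n w|^p$. Monotonicity and \eqref{str} give
\[
F_j\cdot\n z_j\ge0,\qquad F_j\cdot\n z_j+|\n w|^p\ge\g^{-1}G,\qquad |F_j|\le\g G^{1-1/p}.
\]
On the set $S_j=\{z_j>0\}=\{v>k_jy\}$ we have $1+z_j\le v$ and $1+w\le\g v$.

Let $f(0)=0$ and $f'(z)=(1-(1+z_+)^{-\sigma})\min\{z_+,N\}^{m-1}$. Then $f''(z)\ge\sigma(1+z)^{-1-\sigma}f'(z)$ for $z>0$. Therefore, on $S_j$,
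\[
f''(z_j)F_j\cdot\n z_j+f'(z_j)(1+w)^{-1-\sigma}|\n w|^p\ge\g^{-1}f'(z_j)v^{-1-\sigma}G,\qquad f'(z_j)\le v^{m-1},\quad f(z_j)\le v^m .
\]
Let $s_j=\frac12(1+2^{-j})$, $Q_j=B_{s_j}\times(-s_j,0)$ and $Y_j=\iint_{Q_j\cap S_j}v^m$. Let $\zeta$ be a cut-off function equal to $1$ on $Q_{j+1}$ and vanishing near the parabolic boundary of $Q_j$, with $|\n\zeta|+|\zeta_t|\le\g2^j$. Apply Lemma~\ref{chain} to \eqref{zeq} with $\zeta^p$. By Young's inequality and $(1+\sigma)(p-1)\le1$,
\[
\sup_t\int f(z_j)\zeta^p\,dx+\iint f'(z_j)v^{-1-\sigma}G\zeta^p\,dx\,dt\le\g2^{jp}Y_j .
\]
Let $N\to\infty$. On $S_{j+1}$ we have $z_j\ge2^{-j-3}v$ and $v\ge1$. So, with a constant $b>1$ depending on $m$ and $p$,
\begin{equation}\label{en}
\sup_t\int_{S_{j+1}(t)}v^m\zeta^p\,dx+\iint_{S_{j+1}}v^{m-2-\sigma}G\zeta^p\,dx\,dt\le\g b^jY_j .
\end{equation}

Put $\chi=\min\{1,2^{j+3}(1-k_{j+1}y/v)\}$ on $S_{j+1}$ and $\chi=0$ elsewhere. Then $\chi=1$ on $S_{j+2}$ and $|\n\chi|\le\g2^jG^{1/p}/v$. Let $e=m+p-2-\sigma$ and $H=v^{e/p}\chi\zeta$. By \eqref{en}, $\iint|\n H|^p\le\g2^{jp}b^jY_j$. Our choice of $\sigma$ gives $e+mp/n\ge m$. Hence, by the H\"older and Sobolev inequalities,
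\[
Y_{j+2}\le\int\Big(\int H^{p^*}dx\Big)^{\frac p{p^*}}\Big(\int_{S_{j+1}(t)}v^m\zeta^p\,dx\Big)^{\frac pn}dt\le\g(2^pb^2)^jY_j^{1+\frac pn}.
\]
In both cases $Y_0\le\varkappa$. If $\varkappa$ is small, then $Y_{2j}\to0$ by \cite[Chapter~I, Lemma~4.1]{DiB}. Thus $v\le2y$ a.e.\ in $B_{1/2}\times(-\frac12,0)$.
\end{proof}

\subsection{Completion of the proof}

The first inequality in \eqref{goal} follows from \eqref{norm}, Lemma~\ref{DG}(a) and \eqref{KM}.

Let $u\ge0$. By \eqref{norm} and Lemma~\ref{L1}(ii), applied with $t_1=-1$ and a suitable $t_2\in(-\frac12,0)$, we have $\mu(B_{1/4})\le\g$. Let $w$ be the potential of $\mu|_{B_{1/4}}$. Let $\mu_k$ be the restriction of $\mu$ to $B_{1/4}\cap\{w\le k\}$, and from now on let $w_k$ denote the potential of $\mu_k$. Then $w_k\le w$, and testing with $(w_k-k)_+$ shows that $w_k\le k$. The set $\{w=\infty\}$ has zero capacity, hence is $\mu$-null. So $\mu_k\uparrow\mu|_{B_{1/4}}$. By \eqref{KM} on $\partial B_{1/2}$ and the maximum principle, $w_k\le\g$ outside $B_{1/2}$.

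Let $\lambda_0\le1$ be a small constant, and let $\lambda$ be the largest number in $(0,\lambda_0]$ with $\int(\lambda w_k)^m\le\varkappa$. Since $\lambda w_k$ is the potential of $\lambda^{p-1}\mu_k\le\mu$, Lemma~\ref{DG}(b) and the bound outside $B_{1/2}$ give
\begin{equation}\label{lw}
\lambda w_k\le\g_1(1+u)\quad\text{a.e.\ in }B_1\times(-\tfrac12,0).
\end{equation}
Where $\lambda w_k>2\g_1$, this implies $\lambda w_k\le2\g_1u$. Hence, by \eqref{trunc} and \eqref{norm},
\[
\int(\lambda w_k)^m\le\int\min\{\lambda w_k,2\g_1\}^m+\g\iint u^m\le\g\lambda_0^{\frac{p-1}p}+\g C^{-\beta_m/p}.
\]
Choose $\lambda_0$ and $C$ so that the right-hand side is less than $\varkappa$. The maximality of $\lambda$ then forces $\lambda=\lambda_0$. Now \eqref{lw} and \eqref{KM} give $W_p^{\mu_k}(x,\frac18)\le\g(1+u)$. Letting $k\to\infty$ proves the second inequality in \eqref{goal}. \qed

\section{Example: proof of Theorem~\ref{T3}}

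Put $\alpha=\frac{n-p}{p-1}$ and $k=\alpha-n$. The condition $p\le\frac{2n}{n+1}$ means exactly that $k\ge0$. We first build a subsolution which exceeds the Wolff potential of its source by an arbitrarily large factor, and then superpose small copies of it. Fix $N\ge4$ with $(1-\frac2N)^{-1}\le1+\eps$.

\subsection{A concentrating solution of a conservation law}

For $\tau>0$ let $h=\tau^{-1/(N+p-2)}$ and $s=ph^{-N}=p\tau h^{p-2}$. Define $V(\sigma,\tau)$ and $\Psi(\sigma,\tau)$ as follows.
\begin{itemize}
\item For $\sigma\ge s(\tau)$, let $V$ be the positive root of $V^{-N}+(p-1)\tau V^{p-2}=\sigma$, and let $\Psi=V^{p-1}$.
\item For $0\le\sigma\le s(\tau)$, let $V=h(\tau)$ and $\Psi=h^{p-1}+h'(\tau)(s(\tau)-\sigma)$.
\end{itemize}
The root is unique, since the left-hand side decreases in $V$. The two definitions agree at $\sigma=s(\tau)$, so $V$ and $\Psi$ are locally Lipschitz.

In the first region, implicit differentiation gives $V_\tau=-(p-1)V^{p-2}V_\sigma\ge0$ and $0\le-V_\sigma\le V^{N+1}/N$. There we also have $V\le h$, so $\tau V^{p-2}\le V^{-N}$. For the second region note that $|h'|s=\frac p{N+p-2}h^{p-1}\le\frac2Nh^{p-1}$. Thus, almost everywhere in both regions,
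\begin{equation}\label{V}
V_\tau+\Psi_\sigma=0,\qquad 1-\tfrac2N\le\frac\Psi{V^{p-1}}\le1,\qquad V\le h,\qquad \sigma V^N\le p,\qquad 0\le-V_\sigma\le\frac{V^{N+1}}N .
\end{equation}
At $\sigma=1$ it follows that $V\le2$, $\Psi\le2$ and $-V_\tau\le1$.

\subsection{The building block}

Let $\mu_0=\alpha^p\big(dx|_{B_1}+\mathcal H^{n-1}|_{\partial B_1}\big)$. Since $\mu_0(B_r(x))\le\g\min\{r^{n-1},1\}$, we have
\begin{equation}\label{W0}
W^{\mu_0}_p(x,\infty)\le\g(1+|x|)^{-\alpha},\qquad W^{\mu_0}_p(x,R)\le\g R .
\end{equation}

\begin{lemma}\label{block}
For each $K\ge2$ there are $L\ge\max\{16,K\}$, $t_*>0$, a coefficient $a$ with $|a-1|\le\eps$, and a Lipschitz function $U$ on $\overline B_L\times[0,t_*]$ such that
\[
U_t-\dv(a|\n U|^{p-2}\n U)\le\mu_0(dx)\,dt,
\]
$U\le0$ on the parabolic boundary, and $U(x,t_*)\ge KL^{-\alpha}$ for $L/4\le|x|\le L/2$.
\end{lemma}

\begin{proof}
Write $r=|x|$ and define
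\[
\begin{array}{llll}
\kappa=k,&\sigma(r)=r^{-k},&L=\max\{16,K,4K^{N/k}\}&\text{if }k>0,\\[2pt]
\kappa=\frac12K^{-N},&\sigma(r)=1-\kappa\log r,&L=e^{1/\kappa}&\text{if }k=0 .
\end{array}
\]
In both cases $\kappa\le\alpha$, $\sigma(1)=1$, $r\sigma'(r)=-\kappa r^{-k}$, and $0\le\sigma\le K^{-N}$ on $[L/4,L]$. Choose $\tau_0>\tau_*$ with $h(\tau_0)=KL^{-\alpha}$ and $h(\tau_*)=K$. Put $\tau=\tau_0-\alpha^{p-1}\kappa t$, and let $t_*$ be the time at which $\tau=\tau_*$. Set
\[
U=r^{-\alpha}V(\sigma(r),\tau)-KL^{-\alpha}\quad(1\le r\le L),\qquad U=V(1,\tau)-KL^{-\alpha}\quad(r\le1).
\]
Since $V\le h(\tau)\le K$, we have $U\le0$ for $t=0$ and for $r=L$. At $t=t_*$ we have $V=K$ for $L/4\le r\le L$, which gives the lower bound.

For $r>1$,
\[
-U_r=\alpha r^{-\alpha-1}V(1-E),\qquad 0\le E=\frac{\kappa r^{-k}|V_\sigma|}{\alpha V}\le\frac{\kappa r^{-k}V^N}{\alpha N}\le\frac2N .
\]
The last step uses $\sigma V^N\le p$ if $k>0$, and $V\le K$ if $k=0$. Put $a=\Psi V^{1-p}(1-E)^{1-p}$ for $r>1$ and $a=1$ for $r\le1$. By \eqref{V}, $|a-1|\le\eps$.

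As $(\alpha+1)(p-1)=n-1$, the field $a|\n U|^{p-2}\n U$ equals $-\alpha^{p-1}\Psi\,x/r^n$ for $r>1$. It vanishes for $r<1$. So for $r>1$
\[
U_t-\dv(a|\n U|^{p-2}\n U)=-\alpha^{p-1}\kappa r^{-\alpha}(V_\tau+\Psi_\sigma)=0 .
\]
For $r<1$ the left-hand side equals $-\alpha^{p-1}\kappa V_\tau(1,\tau)\le\alpha^p$. The jump of the field at $r=1$ contributes the surface density $\alpha^{p-1}\Psi(1,\tau)\le\alpha^p$, because $\alpha\ge2$.
\end{proof}

\subsection{Superposition of the blocks}

We choose numbers $K_i\ge2$ and $A_i>0$, and write $L_i=L(K_i)$ and $d_i=A_iK_iL_i^{-\alpha}$. The indices $i\ge1$ are split into consecutive finite groups. In the $\ell$-th group $K_i=2^\ell$ and $A_i=1/\ell$, so that $d_i\le1$. The group is taken so long that its numbers $d_i$ have sum between $1$ and $2$. Then
\begin{equation}\label{sums}
\sum d_i=\infty,\qquad\sum d_i/K_i<\infty,\qquad A_i\to0 .
\end{equation}

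We construct decreasing cylinders $Z_i=B^i\times(t_i,t_i')$, starting from $Z_1=B_{1/2}\times(\frac12,1)$. Given $Z_i$, let $x_i$ be the centre of $B^i$. Take $U,a,t_*$ from Lemma~\ref{block} with $K=K_i$, and for small $\eps_i>0$ set
\[
U_i(x,t)=A_iU\Big(\frac{x-x_i}{\eps_i},\frac{t-t_i}{A_i^{2-p}\eps_i^p}\Big),\qquad \mu_i(E)=A_i^{p-1}\eps_i^{n-p}\mu_0\Big(\frac{E-x_i}{\eps_i}\Big).
\]
Then $U_i$ is a subsolution with source $\mu_i$ and the rescaled coefficient in $C_i=B_{R_i}(x_i)\times(t_i,t_{i+1})$. Here $R_i=\eps_iL_i$ and $t_{i+1}=t_i+A_i^{2-p}\eps_i^pt_*$. Choose $\eps_i$ so small that $B_{R_i}(x_i)\Subset B^i$, $t_{i+1}<t_i'$ and, for $i\ge2$, $\mu_i(\R^n)\le\frac12\mu_{i-1}(\R^n)$.

Let $\hat B^i$ be a ball in the annulus $R_i/4<|x-x_i|<R_i/2$, and let $B^{i+1}$ be the concentric ball of half the radius. Take a radial cut-off function $\phi_i$ in $\hat B^i$, equal to $1$ on $B^{i+1}$, for which $|\n\phi_i|^{p-2}\n\phi_i$ is smooth. (Let its radial derivative be $-\psi^{1/(p-1)}$ with a smooth bump $\psi\ge0$.) Put $\Gamma_i=\sup|\Delta_p(d_i\phi_i)|$. Choose $t'_{i+1}\in(t_{i+1},t_i')$ with $\Gamma_i(t_{i+1}'-t_{i+1})\le d_i/2$. This defines $Z_{i+1}$.

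The cylinders $C_i$ are disjoint. Let $a$ be the rescaled coefficient on each $C_i$ and $a=1$ elsewhere. Let $\mu=\sum\mu_i$.

\smallskip
\emph{The Wolff potential.} Suppose that $B_r(x)$ meets the supports of at least two of the $\mu_i$, and let $i$ be the least such index. Then $2r\ge R_i/4-\eps_i\ge3\eps_i$, so $B_{3r}(x)$ contains the support of $\mu_i$. Also $\mu(B_r(x))\le2\mu_i(\R^n)$. Hence in all cases $\mu(B_r(x))\le2\max_i\mu_i(B_{3r}(x))$, and
\[
W_p^\mu(x,R)\le\g\sum_iW^{\mu_i}_p(x,3R).
\]
By \eqref{W0}, $W_p^{\mu_i}(\cdot,\infty)\le\g A_i$ everywhere, and $W_p^{\mu_i}(\cdot,\infty)\le\g d_i/K_i$ outside $B_{R_i/4}(x_i)$. These balls are disjoint. So for every $I\ge0$
\[
\sum_{i>I}W^{\mu_i}_p(x,\infty)\le\g\Big(\sup_{i>I}A_i+\sum_{i>I}d_i/K_i\Big).
\]
By \eqref{sums} and \eqref{W0}, $W^\mu_p(\cdot,\infty)$ is bounded and $\sup_xW^\mu_p(x,R)\to0$ as $R\to0$.

\smallskip
\emph{Existence and integrability.} By Wolff's inequality and Maz'ya's trace theorem \cite[Sections~4.5 and~7.2]{AH}, a finite measure with bounded Wolff potential lies in $W^{-1,p'}(B_1)$ and satisfies $\int|\varphi|^pd\mu\le C\int|\n\varphi|^pdx$ for $\varphi\in W^{1,p}_0(B_1)$. So (M) provides the solution $u\ge0$ of \eqref{model}. Test the equation with $u_j^m$, where $u_j=\min\{u,j\}$ and $m\ge p$. The trace inequality for $\varphi=u_j^{m/p}$ gives
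\[
\sup_t\int u_j^{m+1}dx+\iint u_j^{m-1}|\n u_j|^p\le C_m\iint u_j^{m-p}|\n u_j|^p\le\frac12\iint u_j^{m-1}|\n u_j|^p+C_m'\iint|\n u|^p .
\]
Letting $j\to\infty$ shows that $u\in L^\infty(0,2;L^{m+1}(B_1))$.

\smallskip
\emph{Unboundedness.} We show by induction that $u\ge l_i=\frac12(d_1+\dots+d_{i-1})$ a.e.\ in $Z_i$. This is clear for $i=1$. Assume it for $i$. Comparison with $l_i+U_i$ in $C_i$ gives $u(\cdot,t_{i+1})\ge l_i+d_i$ in $\hat B^i$.

In the cylinder $\hat B^i\times(t_{i+1},t_{i+1}')\subset Z_i$, the coefficient $a$ differs from $1$ only in $Z_{i+1}$, where $\n\phi_i=0$. Hence $l_i+d_i\phi_i(x)-\Gamma_i(t-t_{i+1})$ is a subsolution in this cylinder. It lies below $u$ on the parabolic boundary. By comparison, $u\ge l_i+d_i/2=l_{i+1}$ in $Z_{i+1}$.

By \eqref{sums}, $l_i\to\infty$. Thus $u$ is not essentially bounded on $Z_1\Subset B_1\times(0,2)$. \qed

\end{document}
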